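\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\HR}{\mathrm{HR}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}

\title{Classification of max-stable models\\ with closed-form spectral densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Peaks-over-threshold inference for the H\"usler-Reiss distribution is feasible in high dimensions because its extremal increments are Gaussian. We prove a converse. Consider any family of max-stable distributions that has the H\"usler-Reiss parameter space, is closed under margins and satisfies natural regularity conditions. Either its exponent measure is a mixture of monotonically transformed stationary Gaussian fields and monotonically transformed Brown-Resnick storms, and then the spectral density is explicit, or every formula for the $d$-variate spectral density needs a number of running indices proportional to $d$. This lower bound is of optimal order and rests on no complexity assumption. The H\"usler-Reiss model is the only member of the first class that is not a proper mixture. The same bound holds for the distribution function and the block maxima density of every non-trivial family.
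\end{abstract}

\section{Introduction}

The dependence structures of max-stable distributions form an infinite-dimensional set, so statistical work with many components relies on parametric models. Three properties are commonly asked of such a model. Each pair of components should have its own parameter, with a wide range. Sub-vectors should follow the same model, so that it extends to a spatial process. Finally, the likelihood should be explicit. Joe (1997, Section 4.1) lists requirements of this kind for general multivariate distributions and notes that no known family meets all of them. Cooley et al.\ (2010) raise the question for spectral densities.

The distribution of H\"usler and Reiss (1989) has the first two properties and extends to the Brown-Resnick process (Kabluchko et al., 2009). Its density, which is needed for block maxima, is a sum over all partitions of the components (cf.\ Castruccio et al., 2016). Engelke et al.\ (2015) showed that the difficulty disappears if single extreme events are used. Given that one component is large, the increments of the others are asymptotically Gaussian, and the spectral density is explicit in every dimension; see also Wadsworth and Tawn (2014). High-dimensional threshold methods (de Fondeville and Davison, 2018) and extremal graphical models (Engelke and Hitz, 2020) build on this fact.

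\medskip

The search for alternatives has been much less successful. Explicit spectral densities with many parameters can be written down (Cooley et al., 2010; Ballani and Schlather, 2011), but these constructions do not ensure closure under margins. The main competitor that is closed, the extremal-$t$ model (Schlather, 2002; Opitz, 2013; Thibaud and Opitz, 2015), again comes from a Gaussian process. Huser et al.\ (2024) discuss the short list of available models and their computational cost, and B\"ucher and Klein (2026) review the related field of spatial copulas. To our knowledge, the literature does not decide whether the list can be extended by something essentially non-Gaussian.

\medskip

We show that it cannot, and we determine the whole list. A regular model with the first two properties and a closed-form spectral density is a mixture of monotone transformations of two objects: stationary Gaussian fields and the exponent measures of Brown-Resnick processes. No Gaussian structure is assumed. The closest earlier classification is that of Kabluchko (2010), who starts from independent Gaussian particles and finds all stationary systems of them. Our two objects belong to two of his three families.

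The proof combines the representation of rotatable random functionals by Kallenberg (1995) with the graphs of Cai et al.\ (1992), which formulas with few indices cannot tell apart. Dawar and Wilsenach (2020) used these graphs for a lower bound on the permanent. Here they force certain conditional distributions to be Gaussian. An argument on Wiener space then identifies the model on spheres, and Widder's theorems on the heat equation join the spheres together.

Section \ref{sec:models} defines the models and the meaning of ``closed form''. The classification is stated in Section \ref{sec:pot}, and block maxima are treated in Section \ref{sec:bm}. Section \ref{sec:ex} gives examples, among them a version of the extremal-$t$ model with independence at long range. All proofs are in the Appendix.

\section{Pairwise models and closed forms}\label{sec:models}

We use standard Gumbel margins. The exponent measure $\mu$ of a max-stable vector then lives on $[-\infty,\infty)^d$ and satisfies $\mu\{x_i>u\}=e^{-u}$ and $\mu(E+a\1)=e^{-a}\mu(E)$. Mass at $(-\infty,\dots,-\infty)$ is always discarded. With this convention the exponent measure exists and is unique also for countably many components (cf.\ de Haan, 1984). The \emph{extremal increments} with respect to a component $x_0$ are the variables $\Delta_i=x_i-x_0$ under the probability measure $\mu(\,\cdot\cap\{x_0>0\})$. They are independent of $x_0$, which is standard exponential.

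\subsection{Pairwise models}

Let $\cD_d$ be the set of symmetric, strictly conditionally negative definite $d\times d$ matrices $\Lambda=(\lambda_{ij}^2)$ with zero diagonal. These are the matrices of squared distances of affinely independent points in Hilbert space. Correlation matrices will always be positive definite. If $K$ is one and $r>0$, then $r(\1\1^\top-K)\in\cD_d$. Conversely, each $\Lambda\in\cD_d$ has this form for all large $r$.

A \emph{pairwise model} is a family of exponent measures $\mu_\Lambda$, $\Lambda\in\cD_d$, $d\ge1$, with the following properties.
\begin{itemize}
\item[(M1)] For distinct $i_1,\dots,i_k$, in any order, the corresponding margin of $\mu_\Lambda$ is the member of the family with parameter $(\lambda^2_{i_a i_b})_{a,b\le k}$.
\item[(M2)] The bivariate extremal coefficient $\theta(\lambda_{12})=\mu_\Lambda\{x_1\vee x_2>0\}$ tends to $1$ as $\lambda_{12}\to0$.
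\end{itemize}
We call the model \emph{regular} if, in addition,
\begin{itemize}
\item[(R1)] the restriction of each $\mu_\Lambda$ to $\R^d$ has a continuous density $f_\Lambda$;
\item[(R2)] for fixed $\lambda_{01}=\lambda_{02}$ and fixed $M>0$, we have $\E([\Delta_1]_M-[\Delta_2]_M)^2=O(\lambda_{12}^2)$ as $\lambda_{12}\to0$, where $[\,\cdot\,]_M$ is truncation to $[-M,M]$.
\end{itemize}
The spectral density at a point $w$ of the open simplex is $f_\Lambda(\log w)/\prod w_i$, and we use the same name for $f_\Lambda$. Mass on the faces of the simplex is allowed.

The H\"usler-Reiss model $\mu^{\HR}_\Lambda$ is regular. Let $\phi_\Sigma$ denote the centered normal density with covariance $\Sigma$. By Engelke et al.\ (2015),
\begin{equation}\label{HR}
f^{\HR}_\Lambda(x)=e^{-x_0}\phi_\Sigma\big((x_i-x_0+2\lambda_{i0}^2)_{i\ne0}\big),\qquad
\Sigma_{ij}=2(\lambda_{i0}^2+\lambda_{j0}^2-\lambda_{ij}^2),
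\end{equation}
so that $\Var(\Delta_1-\Delta_2)=4\lambda_{12}^2$. Condition (R2) asks for the same order. It does not exclude rough processes, since a variogram such as $\|t\|^\alpha$ may be inserted for the entries of $\Lambda$.

\subsection{Formulas and their width}

We measure a formula by the number of indices in it, as in the tensor language of Geerts and Reutter (2022). \emph{Expressions} are built by three rules.
\begin{enumerate}
\item The quantities $x_i$, $\lambda_{ij}^2$ and $\1\{i=j\}$ are expressions with free indices $i,j$.
\item An arbitrary function of an arbitrary family of expressions is an expression.
\item If $T$ is an expression, so is the multiset of its values as an index $i$ runs through all components. The index $i$ is then no longer free.
\end{enumerate}
A \emph{formula} is an expression without free indices. Its \emph{width} is the number of index symbols that occur in it, where symbols may be reused. A formula for a function must be correct at all arguments, including those with ties. A family of functions has a \emph{closed form} if it has formulas whose width is bounded in $d$. The same definitions apply to functions of a correlation matrix.

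This notion is generous. The formula may change with $d$, and all special functions are allowed. Rule 2 includes limits and integrals over auxiliary parameters in any space, and rule 3 gives sums, products and maxima over components. Matrix powers and their traces need three indices. By the Cayley-Hamilton theorem, so do determinants and inverses. Thus \eqref{HR}, averaged over the choice of the component $x_0$, has width at most four. What is excluded are operations with a growing number of indices, such as a general sum over partitions or a $d$-fold integral. Every function that is invariant under relabeling has a formula of width $d$.

\subsection{Models of Gaussian type}

Let $\cH$ be the set of continuous non-decreasing maps $h:\R\to[-\infty,\infty)$, $h\not\equiv-\infty$, for which the image of the standard normal law is absolutely continuous on $\R$. Such an $h$ has a locally absolutely continuous inverse $g$ on the interior of its range; elsewhere we put $g'=0$. Functions are applied to vectors and matrices entry by entry, and $h_*$ denotes the image of a measure.

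A pairwise model is \emph{of Gaussian type} if
\begin{equation}\label{type}
\mu_\Lambda=\int h_*N\big(0,c(\Lambda)\big)\,\Pi_1(dh,dc)+\int h_*\mu^{\HR}_{b(\Lambda)}\,\Pi_2(dh,db)
\end{equation}
for measures $\Pi_1,\Pi_2$ that depend neither on $\Lambda$ nor on $d$. Here $h\in\cH$, the function $c$ is continuous and completely monotone with $c(0)=1$ and $c(\infty)=0$, and $b$ is a continuous unbounded Bernstein function with $b(0)=0$. In this case
\begin{equation}\label{dens}
f_\Lambda(x)=\int\phi_{c(\Lambda)}(g(x))\prod_i g'(x_i)\,\Pi_1(dh,dc)
+\int f^{\HR}_{b(\Lambda)}(g(x))\prod_i g'(x_i)\,\Pi_2(dh,db)
\end{equation}
for almost all $x$, and for all $x$ if both sides are continuous. The right-hand side has width at most four.

\section{Classification}

\subsection{Inference based on spectral densities}\label{sec:pot}

Our main result says that \eqref{dens} is the only source of explicit spectral densities.

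\begin{theo}\label{main}
Suppose that a regular pairwise model is not of Gaussian type.
\begin{enumerate}
\item There is $\varepsilon>0$ such that, for all large $d$, every formula for the $d$-variate density $f_\Lambda(x)$ has width at least $\varepsilon d$.
\item Unless $\mathrm{FP}=\#\mathrm P$, no algorithm computes $f_\Lambda(x)$ with error at most $2^{-n}$ in time polynomial in $n$ and the length of the rational input $(\Lambda,x)$.
\end{enumerate}
In particular, every regular pairwise model whose spectral density has a closed form is of Gaussian type.
\end{theo}

\begin{rem}
There is no intermediate case between the four indices of \eqref{dens} and order $d$. The second part shows that the list of models does not depend on our definition of a formula. It also covers procedures that sort the components or break ties. The equality $\mathrm{FP}=\#\mathrm P$ means that the solutions of a Boolean formula can be counted in polynomial time (Valiant, 1979), and it implies $\mathrm P=\mathrm{NP}$.
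\end{rem}

The two terms in \eqref{type} differ in their behavior at large distances.

\begin{cor}\label{cor}
Consider a regular pairwise model whose spectral density has a closed form.
\begin{enumerate}
\item Distant components become independent, that is, $\theta(\lambda)\to2$ as $\lambda\to\infty$, if and only if $\Pi_1=0$. The model then consists of transformed Brown-Resnick storms only.
\item If the mixture \eqref{type} has a single component, then $\mu_\Lambda=\mu^{\HR}_{b(\Lambda)}$ for a Bernstein function $b$.
\end{enumerate}
\end{cor}

\subsection{Inference based on block maxima}\label{sec:bm}

For distribution functions and max-stable densities even the Gaussian models fail. The first part of the next theorem is not restricted to extremes. A \emph{spherical family} consists of probability laws $Q_K$ of vectors $X$ in $[-\infty,\infty)^d$, one for each correlation matrix $K$ of each size $d$. It has to be consistent as in (M1), and $\arctan X_1-\arctan X_2$ has to tend to zero in probability as $K_{12}\to1$.

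\begin{theo}\label{bm}
For each of the following functions there is $\varepsilon>0$ such that all its formulas have width at least $\varepsilon d$ for large $d$.
\begin{enumerate}
\item The function $K\mapsto Q_K\{X_1\le u,\dots,X_d\le u\}$, for any spherical family and any $u$ with $Q_{\Id}\{X_1\le u<X_2\}>0$. Consequently, the distribution function of any pairwise model with $\theta\not\equiv1$.
\item The density of the max-stable distribution, for any pairwise model in which these densities exist and are continuous.
\end{enumerate}
\end{theo}

For families indexed by all correlation matrices, and in the present sense of closed form, the first part answers the question of Joe (1997) in the negative. The two theorems together show that an explicit likelihood is a benefit of single extreme events that no choice of pairwise model can provide for maxima.

\section{Examples}\label{sec:ex}

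A simple way to make \eqref{type} max-stable is to fix $h_0$ and to mix the shifts $u+h_0$ with respect to $e^{-u}du$.

In the first term, $h_0(y)=\nu\log y_++\text{const}$ and $c(\lambda^2)=e^{-\lambda^2}$ give the extremal-$t$ model with $\nu>0$ degrees of freedom. It is regular. Indeed, $[\Delta_i]_M$ is a Lipschitz function of a Student variable $T_i$ and is constant outside a compact interval. Given $T_1+T_2$, the difference $T_1-T_2$ is Student with $\nu+2$ degrees of freedom and scale $O(\lambda_{12}(1+|T_1+T_2|))$, which yields (R2). By Corollary \ref{cor}, distant components do not become independent.

In the second term, any $h_0\in\cH$ with $\int e^{h_0(y)-y}dy=1$ gives standard margins. For $h_0(y)=\nu\log y_+-\log\Gamma(\nu+1)$ and $b$ the identity, a substitution in \eqref{dens} leads to
\[
f_\Lambda(x)=\frac{\nu^{1-d}}{\Gamma(\nu+1)}\prod_{i=1}^d w_i\int_0^\infty s^{d+\nu-1}f_\Lambda^{\HR}(sw)\,ds,\qquad w_i=e^{x_i/\nu}.
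\]
Since $\log f^{\HR}_\Lambda(sw)$ is a polynomial in $s$ of degree at most two, the integral reduces to a parabolic cylinder function or a gamma function. This model has a shape parameter like the extremal-$t$ model, but $\theta(\lambda)\to2$. Its likelihood costs essentially as much as \eqref{HR}.

\section{Discussion}

Gaussian extremal increments were introduced as a convenient feature of one model. Theorem \ref{main} shows that a Gaussian structure of this kind is necessary for an explicit likelihood, up to mixing and monotone transformation. Within regular pairwise models, the search for new explicit spectral densities therefore reduces to the choice of $\Pi_1$ and $\Pi_2$.

The hypotheses indicate where other tractable models may be found. We have used the full parameter space $\cD_d$, so that the model is valid in every spatial dimension. Models made only for the line or the plane, or for a fixed graph, are not covered. Neither are models with a nugget effect, and we do not know the classification without (R2). Finally, the lower bounds concern exact or highly accurate evaluation. They do not rule out Monte Carlo approximations.

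\appendix
\section*{Appendix}
\setcounter{section}{1}\setcounter{theo}{0}

We write $I=\mathbb N^2$ and give $i=(n,j)\in I$ the \emph{weight} $|i|=n\ge1$. A finitely supported multi-index $\alpha$ has weight $|\alpha|=\sum_i|i|\alpha_i$. The standard Gaussian measure on $\R^I$ is $\cN$, and $G$ has law $\cN$. We use the Feldman-H\'ajek theorem: two Gaussian measures on $\R^I$ are either equivalent or singular (Bogachev, 1998, Theorem 2.7.2).

\subsection*{Representation of spherical families}

\begin{lem}\label{rep}
For each spherical family there are a random element $\omega$ and a measurable function $F$ such that $Q_K$ is the law of $(F(\omega,G_s))_{s\le d}$. Here the $G_s=(G_{s,i})_{i\in I}$ are centered, jointly Gaussian and independent of $\omega$, with $\E G_{s,i}G_{t,i'}=\1\{i=i'\}K_{st}^{|i|}$.
\end{lem}

\begin{proof}
We use the following theorem of Kallenberg (1995); see also Kallenberg (2005, Chapter 8). Let $H=\ell^2$. For $n\ge1$, let $T_n$ be linear random functionals on $H^{\otimes n}$ that are continuous in probability. Suppose that $(T_n\circ O^{\otimes n})_n$ has the law of $(T_n)_n$ for each orthogonal $O$. Then, possibly on a larger probability space,
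\begin{equation}\label{kal}
T_nf=\sum_\pi\Big(\bigotimes_{k\in\pi}W_{|k|}\Big)(a_\pi\otimes f).
\end{equation}
The sum runs over the partitions of $\{1,\dots,n\}$ into ordered blocks, and each term is a multiple Wiener-It\^o integral. The $W_m$ are independent isonormal processes on $H\otimes H^{\otimes m}$, and the random coefficients $a_\pi\in H^{\otimes|\pi|}$ are independent of them.

First, $Q_K$ is weakly continuous in $K$. Indeed, for $K'$ near $K$, the correlation matrix with diagonal blocks $K,K'$ and off-diagonal block $(1-\delta)K^{1/2}K'^{1/2}$ gives a close coupling. Define $X(t)$ by Kolmogorov's theorem on a countable, dense, linearly independent subset of the unit sphere of $H$, and extend it by uniform continuity in probability. At linearly independent points with Gram matrix $K$ the field has law $Q_K$, and it is orthogonally invariant.

Put $Y(t)=(2+\arctan X(t))\operatorname{sign}W(t)$, with an independent isonormal process $W$. This field is bounded, invariant and $L^2$-continuous, and $X(t)$ is a function of $Y(t)$. By Schoenberg (1942), $\E Y(s)Y(t)=\sum_n b_n\langle s,t\rangle^n$ with $b_n\ge0$, and $b_0=0$ because of the sign. Hence $\bigoplus_n\sqrt{b_n}\,t^{\otimes n}\mapsto Y(t)$ extends to a linear isometry $J$.

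The closed span of these vectors contains their weak limits, which are the same vectors with $\|t\|\le1$. By homogeneity it contains all symmetric tensors of each order $n$ with $b_n>0$. Define $T_nf=J(\sqrt{b_n}\operatorname{Sym}f)$. These functionals inherit the invariance of $Y$, and $Y(t)=\sum_nT_nt^{\otimes n}$ in $L^2$.

Let $\omega=(a_\pi)$ and $G_{(n,j)}(t)=W_n(e_j\otimes t^{\otimes n})$, where $(e_j)$ is an orthonormal basis. These variables have the required covariances. By \eqref{kal}, $T_nt^{\otimes n}$ is a Hermite series in $G(t)$ whose coefficients depend only on $\omega$. Since the law of $(\omega,G(t))$ does not depend on $t$, summing over $n$ gives one function $F$ that works for all $t$.
\end{proof}

\subsection*{Power series and contractions}

For formal series $P(x)=\sum_\alpha c_\alpha x^\alpha/\alpha!$ in the variables $(x_i)_{i\in I}$, define
\[
\langle P,P'\rangle_z=\sum_\alpha c_\alpha c'_\alpha z^{|\alpha|}/\alpha!,\qquad \|P\|=\|P\|_{1/2}.
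\]
Series in several groups of variables are regarded as tensors. Given a loopless multigraph $B$, a real Hilbert space $E_e$ for each edge and tensors $T_v\in\bigotimes_{e\ni v}E_e$, let $\langle T_v\rangle_B$ be the number obtained by contracting along all edges. By the Cauchy-Schwarz inequality, its modulus is at most the product of the norms of the $T_v$.

For a loopless multigraph $A$ on $d$ \emph{sites}, with degrees at most $\Delta$, $\Delta\ge1$, put
\begin{equation}\label{Z}
Z_A(P_1,\dots,P_d;z)=\exp\Big(\sum_{st\in A}\sum_{i\in I}z^{|i|}\,\partial_{x_{s,i}}\partial_{x_{t,i}}\Big)\prod_sP_s(x_s)\Big|_{x=0}.
\end{equation}
We write $Z_A(P;z)$ if all $P_s$ equal $P$. This is the contraction along $A$, with respect to $\langle\cdot,\cdot\rangle_z$, of the tensors $P_s(\sum_{e\ni s}y_e)$. By the multinomial theorem their norms are at most $\|P_s\|_{\Delta z}$. Thus, for $0\le z\le1/(2\Delta)$,
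\begin{equation}\label{bound}
|Z_A(P_1,\dots,P_d;z)|\le\prod_s\|P_s\|.
\end{equation}
The bound also holds when all coefficients are replaced by their moduli, which justifies the rearrangements below.

For a function $\varphi$ on $\R^I$, let $P_\varphi$ have the Hermite coefficients $c_\alpha=\E\varphi(G)H_\alpha(G)$. We identify a simple graph with its adjacency matrix. For bounded $\varphi_s$, $K=\Id+zA$ and $z$ as above,
\begin{equation}\label{diagram}
\E\prod_s\varphi_s(G_s)=Z_A(P_{\varphi_1},\dots,P_{\varphi_d};z).
\end{equation}
This is the usual diagram formula. It is immediate for $\varphi_s=\exp(\langle a_s,\cdot\rangle-\|a_s\|^2/2)$, where $P_{\varphi_s}=\exp\langle a_s,\cdot\rangle$. It extends by density in $L^{d+1}(\cN)$, H\"older's inequality and \eqref{bound}.

\subsection*{The lower bounds}

We call $P$ \emph{log-quadratic} if $P(0)>0$ and the formal series $\log P$ has degree at most two. If the Hermite moments of a probability measure form a log-quadratic series, its cumulants of order three and higher vanish. The measure is then Gaussian.

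\begin{prop}\label{hard}
Let $P$ be a random series such that $P(0)\ge0$ and $\|P\|$ has finite moments of all orders. Let $\Phi$ be a function of correlation matrices with $\Phi(\Id+zA)=\E Z_A(P;z)$ for all simple graphs $A$ and $0\le z\le1/(2\Delta)$. Suppose that, with positive probability, $P(0)>0$ and $P$ is not log-quadratic.
\begin{enumerate}
\item For some $\varepsilon>0$ and all large $d$, every formula for $\Phi$ has width at least $\varepsilon d$.
\item If $\Phi$ can be computed in polynomial time, in the sense of Theorem \ref{main}, then $\mathrm{FP}=\#\mathrm P$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: two graphs.} We use a labeled version of the construction of Cai et al.\ (1992). Let $B$ be a connected simple cubic graph with a marked vertex $v_0$. Give each edge a finite set of labels. Give each vertex $v$ a non-empty set $R_v$ of triples $\ell=(\ell_e)_{e\ni v}$ of labels.

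The sites of $A^+$ over $v$ are the $(v,\ell,\sigma)$ with $\ell\in R_v$ and $\sigma=(\sigma_e)_{e\ni v}\in\{0,1\}^3$ of even sum. Two sites over the ends of an edge $e$ are adjacent if they have the same $\ell_e$ and the same $\sigma_e$. The graph $A^-$ is defined in the same way, except that the sums over $v_0$ are odd. Put
\[
\Psi_v^{\pm}=\prod_{\ell\in R_v}\ \prod_{\sigma\text{ even/odd}}P\Big(\sum_{e\ni v}y_{e,\ell_e,\sigma_e}\Big).
\]
By the chain rule, a derivative in $y_{e,l,b}$ is the sum of the derivatives at the sites over $v$ with $(\ell_e,\sigma_e)=(l,b)$. Therefore \eqref{Z} gives $Z_{A^+}(P;z)=\langle\Psi_v^+\rangle_B$. For $A^-$, the tensor $\Psi^+_{v_0}$ is replaced by $\Psi^-_{v_0}$.

Exchanging $y_{e,l,0}$ and $y_{e,l,1}$ for all $l$ is an isometry of the space of the edge $e$, and it interchanges $\Psi_v^+$ and $\Psi_v^-$. So $\Psi_v^++\Psi_v^-$ is even and $\Psi_v^+-\Psi_v^-$ is odd under each of the three exchanges at $v$. An even and an odd tensor at adjacent vertices contract to zero. As $B$ is connected,
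\begin{equation}\label{diff}
Z_{A^+}(P;z)-Z_{A^-}(P;z)=2\big\langle\tfrac12(\Psi_v^+-\Psi_v^-)\big\rangle_B.
\end{equation}
For a single triple we write $\delta=\frac12(\Psi^+-\Psi^-)$. This is a symmetric tensor of order three. If $P(0)>0$, then $\delta=0$ means
\[
\sum_{\sigma\in\{0,1\}^3}(-1)^{\sigma_1+\sigma_2+\sigma_3}\log P(y_{1,\sigma_1}+y_{2,\sigma_2}+y_{3,\sigma_3})=0.
\]
This holds for log-quadratic $P$. Conversely, differentiating once in each of $y_{1,0},y_{2,0},y_{3,0}$ shows that all third derivatives of $\log P$ vanish. Hence
\begin{equation}\label{cube}
\text{if }P(0)>0,\text{ then }\delta=0\text{ exactly when $P$ is log-quadratic.}
\end{equation}

\emph{Step 2: a graph of large treewidth with non-zero contraction.} Let $\kappa\in E^{\otimes3}$ be symmetric and non-zero. We claim that there is $\varepsilon>0$ such that, for all large $n$, some connected simple cubic graph $B$ with at most $8n$ vertices has treewidth above $\varepsilon n$ and $\langle\kappa\rangle_B\ne0$. The positivity used here and in Step 4 is the reflection positivity of such contractions (cf.\ Szegedy, 2007).

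Choose a unit vector $x$ for which the symmetric operator $M=\kappa(x,\cdot,\cdot)$ is non-zero. Contracting four copies of $\kappa$ around a cycle gives $C\in E^{\otimes4}$ with $C(x,x,x,x)=\tr M^4=:a>0$. Take $n$ left and $n$ right four-cycles, and join the $4n$ left vertices to the $4n$ right vertices by a bijection $\pi$. The resulting graph $B_\pi$ is simple and cubic, and
\[
\frac1{(4n)!}\sum_\pi\langle\kappa\rangle_{B_\pi}=\|\operatorname{Sym}C^{\otimes n}\|^2\ge a^{2n},\qquad |\langle\kappa\rangle_{B_\pi}|\le\|\kappa\|^{8n}.
\]
Fix an integer $q\ge5$, put $\varepsilon=1/(8q^2)$, and suppose that $B_\pi$ has treewidth at most $\varepsilon n$. Removing at most $q$ bags of a tree decomposition leaves components with at most $8n/q$ vertices each. Group them into at most $q$ classes with at most $16n/q$ vertices each. Give a four-cycle the color $0$ if it has lost a vertex, and otherwise the number of its class.

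For large $n$, at most $4q(\varepsilon n+1)\le n/q$ vertices have color $0$. Thus at least $3n$ left vertices have another color, and given the coloring each of them has at most $17n/q$ possible partners. The proportion of such $\pi$ is therefore at most
\[
(q+1)^{2n}\,\frac{(4n)^n(17n/q)^{3n}}{(4n/e)^{4n}}\le\Big(\frac{125e^4(q+1)^2}{q^3}\Big)^n.
\]
For large $q$ this is less than $(a^2/\|\kappa\|^8)^n$. Hence some $B_\pi$ of treewidth above $\varepsilon n$ has non-zero contraction. Its component of largest treewidth proves the claim.

\emph{Step 3: proof of part 1.} Use one label per edge and $z=1/12$, so that $A^\pm$ have degree six. The squared norms of $\Psi^\pm$ equal $Z_A(P;z)$ for a six-regular multigraph, so $\delta$ has finite norm. Apply Step 2 to $\kappa=\delta$. By \eqref{cube}, a single $\varepsilon$ and a single lower bound on $n$ work on an event of positive probability on which $P(0)>0$. For large $d$ and $n=\lfloor(d-1)/64\rfloor$, one of the finitely many candidates $B$ thus has treewidth above $\varepsilon n$ and $P(0)\langle\delta\rangle_B\ne0$ with positive probability.

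Let $A^{++},A^{+-},A^{--}$ be the disjoint unions of two of the graphs $A^\pm$, filled up to $d$ sites by $p\ge1$ isolated sites. By \eqref{diff},
\[
\Phi(\Id+zA^{++})-2\Phi(\Id+zA^{+-})+\Phi(\Id+zA^{--})=4\,\E\big[P(0)^p\langle\delta\rangle_B^2\big]>0.
\]
It remains to show that a formula of width $k\le\varepsilon n$ does not change when one component $A^+$ is replaced by $A^-$. This is known (Cai et al., 1992; Dawar and Richerby, 2007), and we give the argument for our expressions.

By Seymour and Thomas (1993), treewidth at least $k$ allows us to choose, for each set $U$ of at most $k$ vertices, a component $\beta(U)$ of $B-U$ such that $\beta(U')\subset\beta(U)$ whenever $U\subset U'$. A set $D$ of edges acts on sites by flipping $\sigma_e$ for $e\in D$, and it fixes all sites outside the component being replaced. This action preserves the rule for adjacency. Call $D$ \emph{good for $U$} if its boundary modulo two is $v_0+v$ for some $v\in\beta(U)$. In that case $D$ maps the sites of $A^+$ over each vertex of $U$ bijectively to those of $A^-$.

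We claim that an expression has the same value at an assignment $\mathbf s$ of its free indices in the first graph and at $D\mathbf s$ in the second, whenever $D$ is good for the set $U$ of vertices under $\mathbf s$. This is clear for rule 1. It is preserved by rule 2, as $D$ is good for all subsets of $U$.

For rule 3 we have $|U|<k$. For each vertex $w$, add to $D$, modulo two, a path inside $\beta(U)$ from $v$ to $\beta(U\cup\{w\})$. The resulting set $D_w$ is good for $U\cup\{w\}$ and acts like $D$ on $\mathbf s$. Mapping the sites over each $w$ by $D_w$, and fixing the others, gives a bijection between the sites of the two graphs. By induction it preserves the values in the multiset. This proves the claim, and $U=D=\emptyset$ gives part 1.

\emph{Step 4: proof of part 2.} Consider a Boolean formula in conjunctive normal form, padded to have $m\ge2$ variables and $2m$ clauses. Let $S$ be its number of solutions. Let $B$ have the $N=4m^2$ vertices $(i,j)\in\mathbb Z_{2m}^2$, all edges $(i,j)(i,j+1)$, and the edges $(i,j)(i+1,j)$ with $i+j$ even. Each row is a cycle and represents a clause. Each strip $j\in\{2l,2l+1\}$ is a cycle and represents a variable.

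Edges of a strip carry a truth value, and edges of a row carry a bit; some edges carry both. At a vertex we require that the two truth values agree. We also require that the outgoing bit is $1$ exactly if the incoming bit is $1$ or the truth value satisfies the clause. At $j=0$ the incoming bit must be $1$ and is ignored in this rule. Then $|R_v|\le4$, and there are exactly $S$ admissible labelings. Add an isolated site to $A^\pm$, and let $d\le16N+1$ be the number of sites. All degrees are at most $48$.

Let $w$ be the least weight for which the part $\kappa$ of $\delta$ of weight $w$ is non-zero with positive probability on $\{P(0)>0\}$. On that event, $\frac12(\Psi_v^+-\Psi_v^-)$ has no terms of lower weight. Its part of weight $w$ is $P(0)^{4(|R_v|-1)}\sum_{\ell\in R_v}\kappa_\ell$, where $\kappa_\ell$ is $\kappa$ in the variables with labels $\ell$. Odd series in variables with different labels are orthogonal. So \eqref{diff} yields
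\begin{equation}\label{lead}
\Phi(\Id+zA^+)-\Phi(\Id+zA^-)=S\,L\,z^{Nw/2}+\sum_{k>Nw/2}a_kz^k,\qquad L=2\,\E\big[P(0)^{d-4N}\langle\kappa\rangle_B\big],
\end{equation}
where $\langle\kappa\rangle_B$ is taken with respect to $\langle\cdot,\cdot\rangle_1$.

A row defines an operator $T$ from its $m$ lower to its $m$ upper edges, and the next row defines $T^*$. With $x$ and $M$ as in Step 2, we have $\langle Tx^{\otimes m},x^{\otimes m}\rangle=\tr M^{2m}$. Hence
\[
\langle\kappa\rangle_B=\tr(TT^*)^m\ge(\tr M^{2m})^{2m}\ge\|M\|_{\mathrm{op}}^N,
\]
and so $L\ge2^{-O(d)}$. By \eqref{bound}, $\sum_k|a_k|100^{-k}\le2(1+\E\|P\|^{2d})$. The last moment is the value of $\Phi$ for a perfect matching on $2d$ sites with $z=1/2$. It is at most $2^{\mathrm{poly}(d)}$, since the algorithm can print it.

Evaluating \eqref{lead} at a sufficiently small $z=2^{-\mathrm{poly}(d)}$, with polynomially many digits, now gives $SL$ with error below $2^{-m-3}L$. The same procedure with one label per edge, filled up to $d$ sites, gives $L$ with the same accuracy. Rounding the quotient gives $S$.
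\end{proof}

\subsection*{Gaussian conditional distributions}

Fix any representation as in Lemma \ref{rep}. For given $\omega$, let $\nu$ be the restriction to $\R$ of the law of $F(\omega,G)$, and let $\cN_u$ be the conditional law of $G$ given $F(\omega,G)=u$.

\begin{lem}\label{fib}
Suppose that each $Q_K$ has a continuous density $q_K$ on $\R^d$. Then $\nu$ is almost surely absolutely continuous. Moreover, either $K\mapsto q_K(u\1)$ satisfies the hypotheses of Proposition \ref{hard} for some rational $u$, or, almost surely, $\cN_u$ is Gaussian for $\nu$-almost all $u$.
\end{lem}

\begin{proof}
For a bounded interval $J$, let $P_J$ be the series of $\1\{F(\omega,\cdot)\in J\}$. By \eqref{diagram}, $\E\langle P_J,P_{J'}\rangle_{1/2}=\int_{J\times J'}q$, where $q$ is the bivariate density for $K_{12}=1/2$. Since $q$ is continuous, $P_J/|J|$ converges in mean square as $J$ shrinks to a point $u$. The limit $P_u$ is mean square continuous in $u$, and $P_J=\int_JP_u\,du$.

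For a perfect matching on $2n$ sites, \eqref{diagram} gives $\E\|P_J\|^{2n}=Q_K(J^{2n})=O(|J|^{2n})$. So the convergence holds in all moments. By \eqref{bound} and \eqref{diagram}, $q_{\Id+zA}(u\1)=\E Z_A(P_u;z)$.

Take a jointly measurable version of $P_u$. The identity $P_J=\int_JP_u\,du$ for rational intervals shows that, almost surely, $\nu$ has density $P_u(0)$ and that $P_u/P_u(0)$ is the series of Hermite moments of $\cN_u$ for $\nu$-almost all $u$.

If the first alternative fails, then by \eqref{cube} $P_u(0)\,\delta(P_u)=0$ almost surely for each rational $u$. These are countably many polynomial equations in the coefficients. By continuity they hold almost surely for each real $u$. Fubini's theorem and \eqref{cube} give the second alternative.
\end{proof}

Let $\mathbb D^{1,2}$ be the Sobolev space over $\cN$. Its elements have versions that are locally absolutely continuous along the lines in a given coordinate direction, and they are constant if their gradient vanishes (Bogachev, 1998, Chapter 5). The first two steps below adapt arguments of Bouleau and Hirsch (1991).

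\begin{lem}\label{lin}
Let $F:\R^I\to[-\infty,\infty)$ satisfy $[F]_M\in\mathbb D^{1,2}$ for all $M$. Suppose that $\nu$ is non-zero and absolutely continuous, and that $\cN_u$ is Gaussian for $\nu$-almost all $u$. Then $F=h(\langle v,G\rangle)$ almost surely, for some $h\in\cH$ and some unit vector $v\in\ell^2(I)$.
\end{lem}

\begin{proof}
\emph{Step 1.} Let $J_i=\{u\in\R:\cN_u(\partial_iF\ne0)>0\}$, and let $J$ be the complement of $\bigcup_iJ_i$. The function $\psi(u)=\mathrm{Leb}(J\cap[-M,u])$ is Lipschitz. By the chain rule, $\psi([F]_M)$ has gradient zero and is thus constant. If $\nu(J)>0$, we can choose $a<b$ such that $(-\infty,a)$, $J\cap(a,b)$ and $(b,\infty)$ all have positive $\nu$-measure. Then $\psi(a)<\psi(b)$ for large $M$, a contradiction. So $\nu(J)=0$.

\emph{Step 2.} Fix $i$ with $\nu(J_i)>0$. Write $G=(\xi,Y)$ with $\xi=G_i$, let $\cN'$ be the law of $Y$, and take a version of $F$ whose truncations are locally absolutely continuous in $\xi$. The derivative of such a function vanishes almost everywhere on the preimage of a null set. Hence the law of $(Y,F)$ on $\{F\in\R,\ \partial_iF\ne0\}$ is absolutely continuous with respect to $\cN'\otimes\mathrm{Leb}$. For $\nu$-almost all $u\in J_i$, the $Y$-margin of $\cN_u$ is therefore not singular to $\cN'$. Being Gaussian, it is equivalent to $\cN'$.

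Under $\cN_u$, the conditional variance of $\xi$ given $Y$ is a constant. If it were positive, $\cN_u$ would be equivalent to $\cN$, although $\cN_u(F=u)=1$ and $\cN(F=u)=0$. So $\xi=\ell_u(Y)$ under $\cN_u$, where $\ell_u$ is a limit in probability of affine functions of finitely many coordinates. By equivalence, this is also a limit under $\cN'$. Hence
\[
\ell_u(Y)=a_u+\langle w_u,Y\rangle\ \text{ with }w_u\in\ell^2,\qquad F(\ell_u(y),y)=u\ \text{ for $\cN'$-almost all }y.
\]
Take two such values $u\ne u'$ in $(-M,M)$, and let $\phi$ be the standard normal density. The Cauchy-Schwarz inequality on each line gives
\[
\E(\partial_i[F]_M)^2\ge(u-u')^2\,\E\frac{\phi(|\ell_u(Y)|\vee|\ell_{u'}(Y)|)}{|\ell_u(Y)-\ell_{u'}(Y)|}.
\]
If $w_u\ne w_{u'}$, then $\ell_u-\ell_{u'}$ is a non-degenerate normal variable, and $\ell_u$ is a multiple of it plus an independent variable. The right-hand side is then infinite. Thus $w_u=w$ does not depend on $u$.

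\emph{Step 3.} Put $Z=(\xi-\langle w,Y\rangle)/\sqrt{1+\|w\|^2}$. On $\{F\in J_i\}$ we have $Z=a(F)$, where $a(u)=\int Z\,d\cN_u$. The Gaussian conditional law $\cN^z$ of $G$ given $Z=z$ lives on the graph $\{Z=z\}$, and its $Y$-margin is equivalent to $\cN'$. So $\cN^{a(u)}$ is equivalent to $\cN_u$, and $F=u$ almost surely under it. Up to null sets, it follows that $\{F\in J_i\}=\{Z\in S\}$ for a Borel set $S$, and that $F$ and $Z$ are functions of each other on this event.

Suppose that another index gives $Z'\ne\pm Z$ and a set $S'$. Then $(Z,Z')$ has a positive density on $\R^2$, so $\{Z\in S,Z'\in S'\}$ has positive probability. On this event $Z'$ is a function of $Z$, which is impossible. By Step 1, therefore, $F=h(Z)$ for a single $Z$, and $h$ is injective on $\{h>-\infty\}$ outside a null set.

Since $[F]_M\in\mathbb D^{1,2}$, we may take $h$ continuous with values in $[-\infty,\infty]$ and with locally absolutely continuous truncations. Then $h$ maps null sets to null sets. If $h$ were not monotone, it would take each value in some interval twice, contrary to its injectivity outside a null set. After a change of sign of $Z$ if needed, $h\in\cH$.
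\end{proof}

\subsection*{Proofs of the main results}

The next lemma is needed because $\mu_\Lambda$ may have mass on the faces.

\begin{lem}\label{dust}
In a pairwise model, let $\mu$ be the exponent measure of components $x_0,x_1,\dots$ with all $\lambda_{ij}^2=r$. Then $\eta=\lim_n n^{-1}\sum_{k=1}^n\1\{x_k>0\}$ exists in $L^2(\mu)$, and $\eta>0$ almost everywhere on $\{x_0>0\}$.
\end{lem}

\begin{proof}
The inner product of two such indicators is $\chi(\lambda^2)=2-\theta(\lambda)$, which gives the convergence. By (M1) and (M2), $\chi$ is continuous and $\chi(\|s-t\|^2)$ is positive definite on Hilbert space. By Schoenberg (1938), $\chi$ is completely monotone, hence analytic on $(0,\infty)$.

Place $x_0$ at the origin. For rational $a>0$, take the points $a(e_0+e_{a,k})$, $k\ge1$, where all the vectors $e$ are orthonormal. They give the configuration of the lemma with $r=2a^2$. Their limits $\eta_a$ satisfy
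\[
\langle\eta_a,\eta_b\rangle=\chi\big((a-b)^2+a^2+b^2\big),\qquad \|\eta_a-\1\{x_0>0\}\|^2=1-\chi(2a^2).
\]
The first kernel is real analytic, so $a\mapsto\eta_a$ extends to a real analytic map from $(0,\infty)$ to $L^2(\mu)$. The extension has the right joint law with $x_0$, because any given $a$ may be added to the rationals. The local power series converge almost everywhere, so there is a version with analytic paths. By the second identity, these paths are not identically zero, almost everywhere on $\{x_0>0\}$. Their zeros are then isolated, and Fubini's theorem proves the lemma for almost all $r$.

Now let $r$ be arbitrary, and choose $r'>r$ for which the lemma holds. Add a sequence of points at squared distance $r'$ from each other and from all the given points, with limit $\eta'$. The restriction of $\mu$ to $\{\eta'>\epsilon\}$ is finite and exchangeable in $x_0,x_1,\dots$. By de Finetti's theorem, $\eta>0$ almost everywhere on $\{x_0>0,\eta'>\epsilon\}$. Let $\epsilon\to0$.
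\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We assume that assertion 1 or assertion 2 fails, and we derive \eqref{type}.

\emph{Step 1: extremal increments.} Fix a rational $r>0$. Let $Q_K$ be the law of the extremal increments for the matrix $\Lambda$ with $\lambda_{0i}^2=r$ and $\lambda_{ij}^2=r(1-K_{ij})$. By (M1) and (R2) this is a spherical family, and $q_K=f_\Lambda(0,\cdot)$. An algorithm for $f$ gives one for $q_K(u\1)$. A formula for $f$ gives one for $q_K(u\1)$ of no larger width, by writing out the terms with index $0$. So the second alternative of Lemma \ref{fib} holds.

Let $c_\alpha$ be the Hermite coefficients of $[F(\omega,\cdot)]_M$. Condition (R2) says that
\[
\E\sum_\alpha c_\alpha^2(1-k^{|\alpha|})/\alpha!=O(1-k),\qquad k\uparrow1.
\]
By Fatou's lemma, $\sum|\alpha|c_\alpha^2/\alpha!<\infty$ almost surely, so $[F(\omega,\cdot)]_M\in\mathbb D^{1,2}$. By Lemma \ref{lin}, $F(\omega,G)$ is either identically $-\infty$ or equal to $h(\langle v,G\rangle)$. The pair $(h,v)$ is measurable in $\omega$, since $h$ is determined by $\nu$ and $v$ is proportional to $\int\arctan(F)\,G\,d\cN$. The variables $\langle v,G_s\rangle$ have correlation matrix $\psi(K)$, where $\psi(k)=\sum_iv_i^2k^{|i|}$ is a probability generating function with $\psi(0)=0$.

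\emph{Step 2: the model on a sphere.} We show that there is a unique $\sigma$-finite measure $\Pi^r$ on such pairs $(h,\psi)$ with
\begin{equation}\label{local}
\mu_{r(\1\1^\top-K)}=\int h_*N(0,\psi(K))\,\Pi^r(dh,d\psi)\qquad\text{for all }K.
\end{equation}
Add components $x_0',x_1',\dots$ at squared distance $r$ from all others, and let $\eta$ be their limit from Lemma \ref{dust}. By exchangeability, the measures $\1\{x_0'>0\}\mu$ and $\eta\mu$ have the same margin on the components other than $x_0'$. By Step 1, after adding the exponential variable $x_0'$ to $h$, this margin is a mixture as in \eqref{local}. Under the component $(h,\psi)$, the variable $\eta$ equals the constant $\P(h(Z)>0)$, where $Z$ is standard normal. Dividing by this constant represents the restriction of $\mu$ to $\{\eta>0\}$.

By homogeneity, the same holds with the level $0$ replaced by $-n$. The corresponding events increase with $n$ and exhaust $\mu$ by Lemma \ref{dust}. Each component gives them probability zero or one. Summing over their successive differences yields \eqref{local}.

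For uniqueness, take a block diagonal array with infinitely many pairs for each rational correlation in $(0,1)$. The law of large numbers recovers $(h,\psi)$ from the array, so $\Pi^r$ is an image of its exponent measure.

\emph{Step 3: changing the radius.} For $h\in\cH$, let $q<q'$ be the first pair of rationals in the interior of its range, in a fixed enumeration. Write $h=h^\circ(m+\sigma\,\cdot)$ with $h^\circ(0)=q$, $h^\circ(1)=q'$ and $\sigma>0$. Put
\[
\gamma(a)=2\sigma^2\{1-\psi(1-a/r)\},\qquad 0\le a<2r.
\]
The component $(h,\psi)$ of \eqref{local} is the law of $(h^\circ(m+Y_i))_i$, where $Y$ is centered Gaussian with
\begin{equation}\label{Y}
\Var Y_i=\gamma(r)/2,\qquad \E(Y_i-Y_j)^2=\gamma(\lambda_{ij}^2).
\end{equation}
Let $s<r$ be rational and $\rho=1-s/r$. Then $s(\1\1^\top-K)=r(\1\1^\top-K')$ with $K'=\rho\1\1^\top+(1-\rho)K$. Moreover,
\[
\psi(K')=\psi(\rho)\1\1^\top+(1-\psi(\rho))\tilde\psi(K),
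\]
where $\tilde\psi$ is another generating function that vanishes at zero. By uniqueness, $\Pi^s$ arises from $\Pi^r$ as follows: keep $h^\circ$, restrict $\gamma$, and add to $m$ an independent centered normal variable with variance $\sigma^2\psi(\rho)=(\gamma(r)-\gamma(s))/2$.

Now let $r=n$ run through the positive integers. As $\gamma$ is analytic, it is determined by its restriction to $[0,1]$. Put $\iota=(h^\circ,\gamma|_{[0,1]})$. All $\Pi^n$ have the same $\iota$-margin. Choose a probability measure $\pi$ equivalent to this margin, and disintegrate $\Pi^n=\pi(d\iota)\,m_n^\iota(dm)$. For almost every $\iota$, the function $\gamma$ extends to $[0,\infty)$. It is a Bernstein function, because all derivatives of $\psi$ are non-negative on $(0,1)$. With $\tau_n=\gamma(n)/2$ we have
\[
m_n^\iota=m_{n+1}^\iota*N(0,\tau_{n+1}-\tau_n).
\]
Define $m_0^\iota$ by the same equation. The univariate margins give $\int m_0^\iota\{h^\circ>u\}\,\pi(d\iota)=e^{-u}$ for all $u$. Hence $m_0^\iota(0,\infty)<\infty$ for almost every $\iota$.

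\emph{Step 4: the heat equation.} Fix such an $\iota$ and let $\tau_\infty=\lim\tau_n$. For $0<\tau<\tau_n$, let $p(\tau,\cdot)$ be the density of $m_n*N(0,\tau_n-\tau)$, which does not depend on $n$. It is finite and smooth, because the density of $m_n*N(0,\tau_n)=m_0$ is finite somewhere. So $p$ is a non-negative solution of $\partial_\tau p+\frac12\partial_y^2p=0$ on $(0,\tau_\infty)\times\R$. Widder (1944, 1963) represents all such solutions by a unique measure $\varrho$ on $\R$:
\[
p(\tau,y)\,dy=\varrho*N(0,\tau_\infty-\tau)\ \text{ if }\tau_\infty<\infty,\qquad
p(\tau,y)=\int e^{-\beta y-\beta^2\tau/2}\varrho(d\beta)\ \text{ if }\tau_\infty=\infty.
\]
By uniqueness, $\varrho$ is measurable in $\iota$. Recall that $m_n$ has density $p(\tau_n,\cdot)$.

In the first case, \eqref{Y} shows that $m+Y$ is a $\varrho$-mixture of shifts of the normal law with covariance $\tau_\infty c(\Lambda)$, where $c=1-\gamma/\gamma(\infty)$. Absorbing shift and scale into $h^\circ$ gives the first term of \eqref{type}.

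In the second case $m_0$ has density $\int e^{-\beta y}\varrho(d\beta)$. Since $m_0(0,\infty)<\infty$, the measure $\varrho$ lives on $(0,\infty)$. For fixed $\beta$, the variable $U=\beta m+\beta^2\tau_n/2$ has intensity $\beta^{-1}e^{-u}du$, and
\[
\beta(m+Y_i)=U+\beta Y_i-\Var(\beta Y_i)/2.
\]
This is the Brown-Resnick construction. The resulting measure is $\beta^{-1}\mu^{\HR}_{b(\Lambda)}$ with $b=\beta^2\gamma/4$ (Kabluchko et al., 2009). With $h=h^\circ(\cdot/\beta)$ we obtain the second term of \eqref{type}.

Neither description depends on $n$. Every $\Lambda$ is covered by \eqref{local} for large $n$, and the proof is complete.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Since $c(\infty)=0$ and $b(\infty)=\infty$, dominated convergence in \eqref{type} gives
\[
e^{-u}(2-\theta(\lambda))=\mu_\Lambda\{x_1>u,\,x_2>u\}\longrightarrow\int\P(h(Z)>u)^2\,\Pi_1(dh,dc),\qquad\lambda\to\infty.
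\]
The limit vanishes for all $u$ exactly if $\Pi_1=0$. A single component cannot be of the first kind, as $\mu_\Lambda$ has infinite mass. If it is of the second kind and has weight $w$, then $we^{-g(u)}=e^{-u}$ for all $u$. So $h(y)=y-\log w$, and homogeneity gives $\mu_\Lambda=\mu^{\HR}_{b(\Lambda)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bm}]
1. Let $P$ be the series of $\1\{F(\omega,\cdot)\le u\}$, so that $\|P\|\le1$. By assumption, $0<P(0)<1$ with positive probability. On this event, $\cN(\,\cdot\mid F\le u)$ is absolutely continuous with respect to $\cN$ but not equivalent to it. It is therefore not Gaussian, and $P$ is not log-quadratic. Now apply \eqref{diagram} and Proposition \ref{hard}. For a pairwise model, let $Q_K$ be the max-stable law with parameter $r(\1\1^\top-K)$, where $\theta(\sqrt r)>1$.

2. Take the same family $Q_K$ and a representation $F$. Let $F^j=F(\omega^j,G^j)$, $j=1,2$, be independent copies. By max-stability, $F^1\vee F^2-\log2$ is another representation, to which we apply Lemma \ref{fib}. Let $p_j$ and $R_j$ be the density and the distribution function of $F^j$ given $\omega^j$. The conditional law of $G^1$ given $F^1\vee F^2=u$ is proportional to
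\[
p_1(u)R_2(u)\,\cN^1_u+p_2(u)\,\cN(\,\cdot\cap\{F^1\le u\}).
\]
We have $\E\int p_1p_2\,du=\int(\E p_1)^2du>0$. So both terms are non-zero on a set of $(\omega^1,\omega^2,u)$ of positive measure. The first term is singular with respect to $\cN$, and the second is absolutely continuous. Their sum is therefore not a multiple of a Gaussian measure. The first alternative of Lemma \ref{fib} holds, and Proposition \ref{hard} gives the assertion.
\end{proof}

\section*{References}
\begingroup\small\parindent=0pt\parskip=3pt

Ballani, F. and M. Schlather (2011). A construction principle for multivariate extreme value distributions. \emph{Biometrika 98}, 633--645.

Bogachev, V. I. (1998). \emph{Gaussian Measures}. Providence: American Mathematical Society.

Bouleau, N. and F. Hirsch (1991). \emph{Dirichlet Forms and Analysis on Wiener Space}. Berlin: de Gruyter.

B\"ucher, A. and N. Klein (2026). Copulas for geostatistical data: foundations, modeling principles and statistical inference. arXiv:2607.23063.

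Cai, J.-Y., M. F\"urer, and N. Immerman (1992). An optimal lower bound on the number of variables for graph identification. \emph{Combinatorica 12}, 389--410.

Castruccio, S., R. Huser, and M. G. Genton (2016). High-order composite likelihood inference for max-stable distributions and processes. \emph{J. Comput. Graph. Statist. 25}, 1212--1229.

Cooley, D., R. A. Davis, and P. Naveau (2010). The pairwise beta distribution: a flexible parametric multivariate model for extremes. \emph{J. Multivariate Anal. 101}, 2103--2117.

Dawar, A. and D. Richerby (2007). The power of counting logics on restricted classes of finite structures. In \emph{Computer Science Logic}, 84--98. Berlin: Springer.

Dawar, A. and G. Wilsenach (2020). Symmetric arithmetic circuits. In \emph{Proc. ICALP 2020}.

de Fondeville, R. and A. C. Davison (2018). High-dimensional peaks-over-threshold inference. \emph{Biometrika 105}, 575--592.

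de Haan, L. (1984). A spectral representation for max-stable processes. \emph{Ann. Probab. 12}, 1194--1204.

Engelke, S. and A. S. Hitz (2020). Graphical models for extremes. \emph{J. R. Stat. Soc. B 82}, 871--932.

Engelke, S., A. Malinowski, Z. Kabluchko, and M. Schlather (2015). Estimation of H\"usler-Reiss distributions and Brown-Resnick processes. \emph{J. R. Stat. Soc. B 77}, 239--265. arXiv:1207.6886.

Geerts, F. and J. L. Reutter (2022). Expressiveness and approximation properties of graph neural networks. arXiv:2204.04661.

Huser, R., T. Opitz, and J. Wadsworth (2024). Modeling of spatial extremes in environmental data science: time to move away from max-stable processes. arXiv:2401.17430.

H\"usler, J. and R.-D. Reiss (1989). Maxima of normal random vectors: between independence and complete dependence. \emph{Statist. Probab. Lett. 7}, 283--286.

Joe, H. (1997). \emph{Multivariate Models and Dependence Concepts}. London: Chapman \& Hall.

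Kabluchko, Z. (2010). Stationary systems of Gaussian processes. \emph{Ann. Appl. Probab. 20}, 2295--2317.

Kabluchko, Z., M. Schlather, and L. de Haan (2009). Stationary max-stable fields associated to negative definite functions. \emph{Ann. Probab. 37}, 2042--2065.

Kallenberg, O. (1995). Random arrays and functionals with multivariate rotational symmetries. \emph{Probab. Theory Related Fields 103}, 91--141.

Kallenberg, O. (2005). \emph{Probabilistic Symmetries and Invariance Principles}. New York: Springer.

Opitz, T. (2013). Extremal $t$ processes: elliptical domain of attraction and a spectral representation. \emph{J. Multivariate Anal. 122}, 409--413.

Schlather, M. (2002). Models for stationary max-stable random fields. \emph{Extremes 5}, 33--44.

Schoenberg, I. J. (1938). Metric spaces and completely monotone functions. \emph{Ann. Math. 39}, 811--841.

Schoenberg, I. J. (1942). Positive definite functions on spheres. \emph{Duke Math. J. 9}, 96--108.

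Seymour, P. D. and R. Thomas (1993). Graph searching and a min-max theorem for tree-width. \emph{J. Combin. Theory Ser. B 58}, 22--33.

Szegedy, B. (2007). Edge coloring models and reflection positivity. \emph{J. Amer. Math. Soc. 20}, 969--988.

Thibaud, E. and T. Opitz (2015). Efficient inference and simulation for elliptical Pareto processes. \emph{Biometrika 102}, 855--870.

Valiant, L. G. (1979). The complexity of enumeration and reliability problems. \emph{SIAM J. Comput. 8}, 410--421.

Wadsworth, J. L. and J. A. Tawn (2014). Efficient inference for spatial extreme value processes associated to log-Gaussian random functions. \emph{Biometrika 101}, 1--15.

Widder, D. V. (1944). Positive temperatures on an infinite rod. \emph{Trans. Amer. Math. Soc. 55}, 85--95.

Widder, D. V. (1963). The role of the Appell transformation in the theory of heat conduction. \emph{Trans. Amer. Math. Soc. 109}, 121--134.

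\endgroup
\end{document}
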